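\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title[Hopf bifurcations in high dimensions]{Generalized Hopf bifurcations in high dimensions: tame ends and a $K$-theoretic obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37G35, 37B35; Secondary: 57Q12, 19D35, 55P55}
\keywords{Attractor, Generalized Hopf Bifurcation, Tame End, Finiteness Obstruction, Nil Group}

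\begin{document}

\begin{abstract}
A compactum $K$ in a manifold admits a generalized Hopf bifurcation if some continuous family of embeddings turns it from an attractor into a repeller. Such compacta have been characterized for flows and, in discrete time, in low dimensions. We study the problem in PL manifolds of dimension $\geq 8$. The ends of the complement of $K$ must be tame in the sense of Siebenmann. We prove that this condition is also sufficient when their fundamental groups are finite or, more generally, when their end obstructions come from finite subgroups. The obstructions need not vanish, and so there are attractors made of fixed points that bifurcate without having the shape of a finite polyhedron. Tameness is not sufficient for all groups: for $F\times\Z$ with $F$ finite we locate a further obstruction in the Nil groups of Bass.
\end{abstract}

\maketitle

\section{Introduction}

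When a fixed point in the plane stops attracting and starts repelling, an invariant circle is typically born around it. Seibert and Florio \cite{SF} isolated the topological content of this phenomenon, for which the fixed point may be replaced with an arbitrary compactum. One says that a compactum $K$ in a boundariless manifold $M$ \emph{admits a (generalized) Hopf bifurcation} if there is a continuous family of embeddings $f_\lambda:M\longrightarrow M$, $\lambda\in[0,1]$, that has $K$ as an attractor for $\lambda=0$ and as a repeller for every $\lambda>0$.

The problem of deciding which compacta have this property was posed by Barge and S\'anchez-Gabites \cite{BS}. In continuous time they show that these are precisely the topological spines; that is, the compacta with a compact neighbourhood $P$ such that $P\setminus K\cong\fr(P)\times[0,\infty)$. They reach the same answer in discrete time for surfaces and orientable $3$-manifolds. In higher dimensions they prove that the \v{C}ech cohomology of $K$ must be finitely generated, and ask whether spines are still the only examples.

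In this paper we solve the problem in dimensions $\geq 8$ for a large class of fundamental groups, and show that a restriction on the groups is unavoidable. The answer is given in terms of the ends of $M\setminus K$. In high dimensions $K$ is a spine exactly when these ends are tame and their obstructions $\sigma\in\widetilde K_0(\Z\pi)$, defined by Siebenmann \cite{S1}, vanish. We find that discrete time requires tameness but ignores the part of $\sigma$ that comes from finite subgroups of $\pi$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:finite}). Thus when the groups of the ends are finite, among many other cases, \emph{$K$ admits a Hopf bifurcation if and only if its ends are tame} (Corollary~\ref{cor:char}).

There is also an intrinsic form of the result. G\"unther and Segal \cite{GS} proved that a finite dimensional compactum can be embedded as an attractor of a flow if and only if it has the shape of a finite polyhedron. For continua with a finite shape group, we show that those which can be embedded so as to bifurcate are the ones with the shape of a finitely \emph{dominated} polyhedron. The bifurcation can even fix $K$ pointwise. An attractor made of fixed points is known to have the shape of a possibly infinite polyhedron \cite{SG}, and it follows that this polyhedron cannot always be taken to be finite.

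The rest of $\sigma$ is not ignored. Let $X$ be a finitely dominated complex with fundamental group $F\times\Z$, where $F$ is finite. We prove that all finite dimensional continua with the shape of $X$ can be made to bifurcate if and only if the Nil components of the Wall obstruction of $X$ vanish (Theorem~\ref{thm:nil}).

The main difficulty is that $K$ may have no homeomorphisms other than the identity. The dynamics must then push every nearby point towards $K$ while becoming arbitrarily slow. A flow can always be slowed down, but when $\sigma\neq0$ no flow is available. We first build a slow linear model of the dynamics and then realize it geometrically. Several classical ideas are borrowed along the way. Encoding delays with polynomial matrices goes back to Higman \cite{Hi} and is basic in symbolic dynamics \cite{BW}. Realizing chain maps by dynamics is in the spirit of Shub and Sullivan \cite{SS}. Traces of idempotents were related to fixed points by Geoghegan \cite{Ge}, and our last section is inspired by Fried's work on cross sections \cite{Fr}.

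Section~\ref{sec:tame} proves that tameness is necessary, states the main theorem and derives its consequences. Section~\ref{sec:finite} shows that classes coming from finite subgroups satisfy the hypothesis of the theorem. The linear model is constructed in Section~\ref{sec:linear} and turned into a bifurcation in Section~\ref{sec:geometry}. Section~\ref{sec:nil} deals with the Nil obstruction.

\section{Tame ends and the existence of Hopf bifurcations}\label{sec:tame}

Throughout, $M$ is a boundariless PL $n$-manifold (for instance, a smooth one) with some metric. A compactum $K$ is an \emph{attractor} of an embedding $f$ if $K=\bigcap_{k\ge0}f^k(P)$ for a compact set $P$ with $f(P)\subseteq\Int P$, called a \emph{trapping region}. An invariant compactum is a \emph{repeller} if it is an attractor for $f^{-1}$, which is defined near it.

By the \emph{ends of $K$} we mean the ends of $P\setminus K$, where $P$ is any compact PL manifold neighbourhood of $K$. An end $\mathcal E$ is \emph{tame} if it has arbitrarily small finitely dominated neighbourhoods and the inverse sequence of fundamental groups of its neighbourhoods is \emph{stable}, i.e.\ pro-isomorphic to a single group $\pi_1(\mathcal E)$. We say that $K$ \emph{has tame ends} if it has finitely many ends and all are tame.

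For $n\geq 6$ a tame end has arbitrarily small closed connected manifold neighbourhoods $W$ with connected boundary and $\pi_1(W)=\pi_1(\mathcal E)$. All of them have the same Wall finiteness obstruction $\sigma(\mathcal E)\in\widetilde K_0(\Z\pi_1(\mathcal E))$; see \cite{S1}. We shall use Wall's theorem \cite{Wa} in the following form. A connected complex with a finitely presented fundamental group $\pi$ is finitely dominated when its $\Z\pi$-chain complex is \emph{perfect}, i.e.\ equivalent to a finite complex of finitely generated projective modules. It has the homotopy type of a finite complex when, in addition, the Euler characteristic of that complex vanishes in $\widetilde K_0(\Z\pi)$.

Call $K$ \emph{compressible} if every neighbourhood $U$ of $K$ contains another one, $V$, that can be carried into any prescribed neighbourhood of $K$ by an isotopy of $M$ with compact support in $U\setminus K$.

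\begin{theorem}[Siebenmann, Guillou and H\"ahl \cite{S2,SGH}]\label{thm:SGH}
A compressible compactum has the shape of one of its open neighbourhoods. If $n\geq6$, a compactum is compressible if and only if it has tame ends.
\end{theorem}

\begin{proposition}\label{prop:necessary}
If $K$ admits a Hopf bifurcation, then it is compressible.
\end{proposition}

\begin{proof}
Let $P$ be a trapping region of $K$ for $f_0$. Fix $\lambda>0$ so small that $f_\mu(P)\subseteq\Int P$ for all $\mu\le\lambda$. Choose a trapping region $Q\subseteq\Int P$ of $K$ for $f_\lambda^{-1}$ and a compact neighbourhood $V\subseteq\Int Q$ of $K$. For any $k\geq 1$ the maps
\[
\theta_s:=f_{(1-s)\lambda}^{\,k}\circ f_\lambda^{-k}:Q\longrightarrow\Int P,\qquad s\in[0,1],
\]
form an isotopy that starts at the inclusion and satisfies $\theta_s(K)=K$ and $\theta_1(Q)\subseteq f_0^k(P)$. By the isotopy extension theorem \cite[Corollary~1.2]{EK} there is an ambient isotopy $\tilde\theta_s$, compactly supported in $(\Int P)\setminus K$, that agrees with $\theta_s$ on $\fr V$. The embeddings $\tilde\theta_s^{-1}\theta_s$ fix $\fr V$ and start at the inclusion, so by invariance of domain and continuity in $s$ they all carry $V$ onto $V$. Hence $\tilde\theta_1(V)\subseteq f_0^k(P)$, and $k$ was arbitrary. Conjugating by $f_0^i$ shows that $f_0^i(V)$ can be compressed inside $f_0^i(P)$, and the latter sets form a neighbourhood basis of $K$.
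\end{proof}

To state a converse we need an invariant of projective modules. Let $\Z[[t]][\pi]$ be the group ring of $\pi$ over $\Z[[t]]$; each of its elements involves only finitely many elements of $\pi$. If $p$ is an idempotent matrix over $\Z\pi$, then $1-tp$ is invertible over this ring, with inverse $1+t(1-t)^{-1}p$. Writing $r$ for the rank of the augmentation of $p$, we obtain a homomorphism
\[
\zeta:\widetilde K_0(\Z\pi)\longrightarrow K_1(\Z[[t]][\pi]),\qquad \zeta[p]:=[1-tp]-r[1-t].
\]
Taking conjugate transposes one sees that $\ker\zeta$ is invariant under the duality $[\mathcal P]\mapsto[\mathcal P^*]$, twisted by any orientation character. The following is our main result.

\begin{theorem}\label{thm:main}
Let $n\geq8$ and let $K\subseteq M$ be a compactum with tame ends. Suppose that $\zeta(\sigma(\mathcal E))=0$ for every end $\mathcal E$ of $K$. Then $K$ admits a Hopf bifurcation. The $f_\lambda$ can be chosen to be homeomorphisms that equal the identity on $K$ and outside a prescribed neighbourhood of $K$.
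\end{theorem}

Say that a class in $\widetilde K_0(\Z\pi)$ \emph{comes from finite subgroups} if it lies in the image of the assembly map $H_0^\pi(\underline E\pi;\mathbf K_\Z)\longrightarrow\widetilde K_0(\Z\pi)$, where $\underline E\pi$ is the classifying space for proper actions (see \cite{LR}). Classes induced from finite subgroups are of this kind.

\begin{proposition}\label{prop:finite}
If $\sigma$ comes from finite subgroups, then $\zeta(\sigma)=0$.
\end{proposition}

We postpone both proofs and record some consequences.

\begin{corollary}\label{cor:char}
Let $n\geq8$. If $K\subseteq M$ admits a Hopf bifurcation, it has tame ends. The converse holds whenever the group $\pi$ of each end is of one of these types:
\begin{itemize}
\item[(i)] $\pi$ is finite;
\item[(ii)] $\pi$ satisfies the $K$-theoretic Farrell--Jones conjecture over $\Z$, and no element of infinite order normalizes a nontrivial finite subgroup.
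\end{itemize}
\end{corollary}

\begin{proof}
In view of the preceding results, it is enough to check that all of $\widetilde K_0(\Z\pi)$ comes from finite subgroups. This is obvious in (i). In (ii) every infinite virtually cyclic subgroup is cyclic or dihedral. For these two groups assembly from finite subgroups is an isomorphism because $\Z$ is regular, and the transitivity principle \cite{LR} gives the same conclusion for $\pi$.
\end{proof}

\begin{corollary}\label{cor:shape}
A continuum $K$ that admits a Hopf bifurcation in some manifold has the shape of a finitely dominated complex. Conversely, suppose that $K\subseteq\R^{n-3}\subseteq\R^n$, $n\geq8$, has the shape of a finitely dominated complex $X$ whose Wall obstruction satisfies $\zeta(\sigma(X))=0$, as happens if $\pi_1(X)$ is finite. Then $K$ admits a Hopf bifurcation in $\R^n$ that fixes it pointwise.
\end{corollary}

\begin{proof}
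The first assertion follows from Proposition~\ref{prop:necessary} and Theorem~\ref{thm:SGH}, since a complex with the shape of a compactum is finitely dominated. For the second, let $U$ be a compact connected manifold neighbourhood of $K$. By general position $U\setminus K$ is connected and $\pi_1(U\setminus K)=\pi_1(U)$. Thus $K$ has a single end $\mathcal E$, with stable group $\pi_1(X)$. With coefficients in $\Z\pi_1(U)$, Alexander duality gives $C_*(U,U\setminus K)\simeq\check C^{n-*}(K)\simeq C^{n-*}(X)$. Hence $C_*(U\setminus K)$ is perfect, $\mathcal E$ is tame and $\sigma(\mathcal E)=\pm\sigma(X)^*$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Since $\widetilde K_0(\Z[\Z/23])\neq0$, there is a finitely dominated complex $X$ with fundamental group $\Z/23$ and $\sigma(X)\neq0$ \cite{Wa}. Any connected finitely dominated complex has the pointed shape of a finite dimensional continuum $K$ \cite{EG}. This $K$ undergoes a Hopf bifurcation in some $\R^n$, all its points being fixed. It does not have the shape of a finite polyhedron, so by \cite{GS} no homeomorphic copy of it in any manifold is an attractor of a flow, or a topological spine.
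\end{example}

\section{Projective classes that come from finite subgroups}\label{sec:finite}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Write $\sigma=[p]$. Let $\mathbf K'$ be the fibre of the split map $\mathbf K_{\Z[[t]]}\to\mathbf K_\Z$ given by $t\mapsto0$. The product with the unit $1-t$ is a natural map $\Sigma\mathbf K_\Z\to\mathbf K'$ that sends $[p]$ to $[1-tp]$.

For a finite group $F$ one has $K_i(\Z F)=0$ when $i\le-2$ \cite{Ca}. Therefore $[p]$ comes from the $1$-skeleton $T$ of $\underline E\pi$, and $[1-tp]$ comes from $H_1^\pi(T;\mathbf K')$. Also $K'_0(F)=0$, because $\Z F[[t]]$ is $t$-adically complete. Thus $H^\pi_1(T;\mathbf K')$ is generated by the groups $K'_1(F)$ of the vertex stabilizers. We conclude that $\zeta(\sigma)$ belongs to the subgroup $\mathcal W\subseteq K_1(\Z[[t]][\pi])$ generated by the images of the $K_1'(F)$, with $F\le\pi$ finite.

By row reduction, each element of $K_1'(F)$ is represented by a unit in $1+t\,\Z F[[t]]$. Matching coefficients one degree at a time, this unit can be written as an ordered product $\prod_{g\in F}u_g$ with
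\[
u_g=\prod_{k\geq1}(1-gt^k)^{a(g,k)},\qquad a(g,k)\in\Z.
\]
Conjugate units have the same class in $K_1$. Hence every $w\in\mathcal W$ is represented by a finite product of factors $u_g$ in which the $g$ have finite order and are pairwise nonconjugate.

Let $\tr$ denote the trace with values in the free $\Z[[t]]$-module on the conjugacy classes $(g)$ of $\pi$. The logarithmic derivative $\ell(\Phi):=-t\tr(\Phi^{-1}\,d\Phi/dt)$ is a homomorphism on $K_1$, and
\[
\ell(1-gt^k)=k\sum_{i\geq1}(g^i)\,t^{ik},\qquad \ell(1-tp)=\frac{t}{1-t}\tr p.
\]
If $k$ is the least index for which some exponent $a(g,k)$ of $w$ is nonzero, the coefficient of $t^k$ in $\ell(w)$ is $k\sum_g a(g,k)(g)\neq0$. So $\ell$ is injective on $\mathcal W$. The formulas also show that $\tr p$ is supported on classes of finite order. By a theorem of Linnell \cite[Lemma~4.1]{Li}, the trace of an idempotent matrix over $\Z\pi$ vanishes on nontrivial classes of finite order. Hence $\tr p=r\cdot(1)$, so that $\ell(\zeta(\sigma))=0$ and $\zeta(\sigma)=0$.
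\end{proof}

\section{Slow linear dynamics without recurrence}\label{sec:linear}

Fix a finite connected simplicial complex $B$ with a base vertex $*$ and fundamental group $\pi$. Give $B$ and its universal cover $\widetilde B$ their path metrics.

A \emph{geometric module} is the free abelian group on a free $\pi$-set with countably many orbits, whose elements are equivariantly assigned \emph{positions} in $\widetilde B$. A \emph{morphism} is an equivariant homomorphism with two properties. First, its matrix is \emph{locally finite}: it has finitely many nonzero entries in each row and column. Second, for each $\epsilon>0$ only finitely many orbits of nonzero entries join positions more than $\epsilon$ apart. Sums and compositions of morphisms are morphisms.

A \emph{system} is a geometric module $C$ with an endomorphism $e$. Its \emph{graph} has a vertex for each orbit of basis elements, and an arrow $a\to b$ when $b$ occurs in $e(a)$. The system is \emph{transient} if its graph has no infinite directed path, either forwards or backwards, and in particular no cycles. By K\"onig's lemma each vertex then lies on finitely many paths, so $1-e$ has the locally finite inverse $\sum e^k$. This inverse need not be a morphism.

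The goal of this section is the following theorem. One should think of $d$ as a boundary operator and of $h$ as a small chain homotopy from the identity to a chain map with no recurrence near infinity.

\begin{theorem}\label{thm:linear}
Let $\mathcal P$ be a finitely generated projective $\Z\pi$-module with $\zeta[\mathcal P]=0$. There exist morphisms of geometric modules $d:C_3\to C_2$ and $h:C_2\to C_3$ such that:
\begin{itemize}
\item[(i)] every infinite directed path in the graphs of $1-hd$ and $1-dh$ meets a fixed finite set of vertices;
\item[(ii)] $d$ has a locally finite left inverse, and $\coker d\cong\mathcal P$.
\end{itemize}
\end{theorem}

An \emph{enlargement} of $(C,e)$ is a system on $T\oplus C\oplus T'$ with a block upper triangular matrix whose middle diagonal block is $e$ and whose other two diagonal blocks are transient. Two systems are \emph{equivalent}, written $\sim$, if they have isomorphic enlargements. This relation is transitive. Indeed, an enlargement of an enlargement is an enlargement, and two enlargements of $C$ can be glued along $C$ to produce an enlargement of both. It is also compatible with direct sums.

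We begin with a criterion for equivalence. A \emph{network} is a system on $S\oplus T$ whose diagonal block on $T$ is transient. The basis elements of $S$ are called \emph{terminals}. For $x\in\widetilde B$ let $\chi_x$ be the projection onto the span of the basis elements of $T$ positioned at $x$. Given a word $w=(a;x_1,\dots,x_i)$, where $a$ is a terminal, $i\geq 0$ and the $x$'s are points of $\widetilde B$, put
\[
\phi(w):=\chi_{x_i}e\cdots\chi_{x_1}e(a).
\]
The \emph{response} to $w$ is the $S$-component of $e\phi(w)$.

\begin{lemma}\label{lem:response}
Two networks with the same terminals and the same responses are equivalent.
\end{lemma}

\begin{proof}
Consider the words that are traced by a chain of nonzero matrix entries in at least one of the networks, each positioned at its last letter. They form the basis of a geometric module $S\oplus T''$, where $S$ corresponds to $i=0$. Let $e''$ send a word to the sum of its one-letter extensions plus its response. Since each vertex of the given networks lies on finitely many such chains, $(S\oplus T'',e'')$ is a network. For either of the given networks $(S\oplus T,e)$ the map $\phi$ is a morphism. It is the identity on $S$, sends $T''$ into $T$, and satisfies $\phi e''=e\phi$.

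Define a system on $S\oplus T''\oplus T$ by using $e''$ on $S\oplus T''$ and $e$ on $T$. It is an enlargement of $S\oplus T''$. The map onto $S\oplus T$ given by $\phi$ and the identity of $T$ commutes with the endomorphisms. Its kernel has the basis $w-\phi(w)$, with $w$ a word in $T''$, and on it the endomorphism acts as the $T''$-block of $e''$, which is transient. Thus after the change of basis $w\mapsto w-\phi(w)$ our system is also an enlargement of $S\oplus T$. Both networks are therefore equivalent to $S\oplus T''$.
\end{proof}

Next we build networks out of polynomial matrices, with $t$ standing for one unit of delay. Let $\bar\Lambda$ be the ring of sequences $(x_j)_{j\geq1}$ in $\Z\pi[t]$ that involve finitely many elements of $\pi$ altogether. Let $\Lambda\subseteq\bar\Lambda$ be the subring of those sequences for which
\[
x_j\in\Z[t]+t^{N_j}\Z\pi[t]\quad\text{for some integers }1\le N_j\to\infty.
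\]
Informally, in $\Lambda$ an essential loop may only be travelled with a long delay.

A \emph{route} of \emph{duration} $k\in\{0,1,\dots\}$ is a Lipschitz loop $\rho:[0,k]\to B$ based at $*$. Its \emph{speed} is its Lipschitz constant. Routes are multiplied by concatenation, in the order that matches the composition of matrices. Let $\mathcal R$ be the ring of sequences of integer combinations of routes whose lengths are uniformly bounded and whose speeds tend to $0$ as $j\to\infty$. Sending $\rho$ to $t^k[\rho]$ defines a surjective homomorphism $\mathcal R\to\Lambda$.

Let $A=(A_j)$ be an $m\times m$ matrix over $\mathcal R$ whose routes have positive duration. The finite network $\X(A_j)$ has $m$ orbits of terminals, placed over $*$, and a \emph{wire} for each term $c\rho$ of each entry $(a,b)$ of $A_j$. If $\rho$ has duration $k$, this wire is a chain of $k$ arrows from terminal $b$ to terminal $a$. It follows the lifts of $\rho$, through $k-1$ new vertices placed at the integer times. One arrow has coefficient $c$ and the others have coefficient $1$. Since the speeds tend to zero, $\X(A):=\bigoplus_j\X(A_j)$ is a network.

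If $\Phi$ is a square matrix over $\Lambda$ with $\Phi(0)=1$, we write $\X[\Phi]:=\X(A)$ for a lift $A$ of $1-\Phi$. Eliminating the inner vertices of the wires shows that, for the endomorphism $e_j$ of $\X(A_j)$,
\begin{equation}\label{eq:coker}
\coker(1-te_j)\cong\coker\Phi_j\quad\text{as }\Z\pi[t]\text{-modules}.
\end{equation}

\begin{proposition}\label{prop:wires}
The equivalence class of $\X[\Phi]$ does not depend on the lift. It does not change if $\Phi$ is replaced with $\Phi\oplus1$, or with $G\Phi G'$ where $G,G'$ are products of elementary matrices over $\Lambda$ and $G(0)G'(0)=1$.
\end{proposition}

\begin{proof}
\emph{Claim.} For each $L$ there is $c$ such that two homotopic routes of equal duration $k$, length $\le L$ and speed $\le\epsilon$ are homotopic through routes of speed $\le c\epsilon$.

\emph{Proof of claim.} Interpolating between parametrizations, we may assume that both have constant speed. Rescaled to $[0,1]$ they are then $l$-Lipschitz with $l=\min(L,k\epsilon)$. If $l$ is less than some $l_0$ that depends only on $B$, they lie in the star of $*$ and can be contracted radially. Otherwise, use that the $L$-Lipschitz loops form a compact set and $B$ is a Lipschitz neighbourhood retract of a Euclidean space. Hence homotopic $L$-Lipschitz loops are homotopic through $L'$-Lipschitz loops for some $L'$, and $L'\le(L'/l_0)\,l$. $_\blacksquare$
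\smallskip

Let $A,A'$ be two lifts. Each entry of $A'_j-A_j$ is a sum of differences $\rho'-\rho$ of homotopic routes of equal duration. By the claim these can be joined by chains $\rho=\rho_0,\rho_1,\dots,\rho_s=\rho'$ in which consecutive routes are $1/j$-close and the speeds still tend to $0$ with $j$. Add to $\X(A)$ two wires $+\rho_i$ and $-\rho_i$ for each $1\le i\le s$. This does not change the responses. Now move the vertices of the wire $-\rho_i$ onto $\rho_{i-1}$. This is an isomorphism, and the new network has the responses of $\X(A')$. By Lemma~\ref{lem:response}, $\X(A)\sim\X(A')$.

Passing to $\Phi\oplus1$ adds isolated terminals, which is an enlargement. Conjugating $A$ by a sequence of invertible integer matrices has the same effect on responses as a change of basis of the terminals, so it also preserves the equivalence class. Each elementary matrix is the product of a constant one and one congruent to $1$ modulo $t$. It therefore remains to treat multiplication on either side by an elementary matrix of the latter kind.

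Let $1-\Phi$ and $1-\Phi'$ lift to $A$ and $A'$, so that $1-\Phi\Phi'$ lifts to $A+A'-AA'$. We have
\[
\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\begin{pmatrix}A+A'&-A\\A'&0\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
=\begin{pmatrix}A&0\\A'&A'\end{pmatrix}.
\]
In the network of the middle factor, regard the second group of terminals as inner vertices. The responses are then those of $A+A'-AA'$. Hence $\X[\Phi\Phi']$ is equivalent to the network of the right hand side. If $\Phi'$ is elementary we may take $A'$ with a single nonzero entry, off the diagonal, and that network is an enlargement of $\X(A)$. If $\Phi$ is elementary, it is likewise an enlargement of $\X(A')$.
\end{proof}

The hypothesis on $\zeta$ enters through the next lemma. We denote by $\Phi^+$ the shifted sequence, $\Phi^+_j=\Phi_{j+1}$.

\begin{lemma}\label{lem:split}
If $\zeta[\mathcal P]=0$, there are square matrices $\Phi,\Psi$ over $\Lambda$ with $\Phi(0)=\Psi(0)=1$ such that:
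\begin{itemize}
\item[(i)] $\coker\Phi_j\cong\mathcal P$, with $t$ acting as the identity;
\item[(ii)] $\X[\Phi]\oplus\X[\Psi]\sim\mathbb I$, where $\mathbb I$ is a system whose endomorphism is the identity;
\item[(iii)] $\X[\Phi]\sim\X[\Phi^+]$.
\end{itemize}
\end{lemma}

\begin{proof}
Represent $\mathcal P$ by an idempotent $p$ and let $p_0=\operatorname{diag}(1,\dots,1,0,\dots,0)$ have the same size and rank. After bordering both with zeros, $(1-tp)^{-1}(1-tp_0)$ is a product of elementary matrices over $\Z[[t]][\pi]$. Fix such a factorization, and let $U_j$ be the product obtained by discarding in each factor the terms of degree $\geq 2j$. Then $U=(U_j)$ is invertible over $\bar\Lambda$. Put $q:=1-p$ and
\[
\Phi:=(1-tp)U,\qquad\Psi:=U^{-1}(1-tq).
\]
Modulo $t^{2j}$ we have $\Phi_j\equiv1-tp_0$ and $\Psi_j\equiv1-t(1-p_0)$, so both matrices have entries in $\Lambda$. Moreover $\Phi\Psi=\Psi\Phi=1-t$, and (i) is clear. Let $\tau:=(t^j)_j$. This element is central and $\tau\bar\Lambda\subseteq\Lambda$.

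(ii) The matrices $a:=\tau U^{-1}q+\frac{1-\tau}{1-t}\Psi$ and $b:=\tau pU$ have entries in $\Lambda$, and $\Phi a+b\Psi=\tau q+(1-\tau)+\tau p=1$. Thus elementary operations over $\Lambda$ give
\[
\begin{pmatrix}\Phi&0\\0&\Psi\end{pmatrix}\rightsquigarrow
\begin{pmatrix}\Phi&1\\0&\Psi\end{pmatrix}\rightsquigarrow
\begin{pmatrix}0&1\\-\Psi\Phi&0\end{pmatrix}\rightsquigarrow
\begin{pmatrix}1-t&0\\0&1\end{pmatrix}.
\]
The endomorphism of $\mathbb I:=\X[1-t]$ is the identity, and Proposition~\ref{prop:wires} applies.

(iii) The factors of $U$ and $U^+$ agree modulo $\tau^2$. Hence $U^{-1}U^+$ is a product of conjugates, over $\bar\Lambda$, of elementary matrices with entry in $\tau^2\bar\Lambda$. Each has the form $1+vw$, where the column $v$ and the row $w$ have entries in $\tau\bar\Lambda$ and $wv=0$. Then $(1+vw)\oplus1$ is the commutator of $\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)$, and so is a product of elementary matrices over $\Lambda$. Since $\Phi^+=\Phi\,U^{-1}U^+$, Proposition~\ref{prop:wires} applies again.
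\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\mathbb D=(D,e_1)$ be the summand $j=1$ of $\X[\Phi]$, so that $\X[\Phi]=\mathbb D\oplus\X[\Phi^+]$. Lemma~\ref{lem:split} gives
\[
\mathbb I\sim\mathbb D\oplus\X[\Phi^+]\oplus\X[\Psi]\sim\mathbb D\oplus\X[\Phi]\oplus\X[\Psi]\sim\mathbb D\oplus\mathbb I.
\]
Thus some system $(C,e)$ is isomorphic both to an enlargement of $\mathbb I$ and to an enlargement of $\mathbb I\oplus\mathbb D$. In either description, group the blocks before and after $\mathbb I$. Then $1-e$ takes the form
\[
\begin{pmatrix}s&a&b\\0&0&c\\0&0&s'\end{pmatrix}=\beta\alpha,\quad\text{where}\quad
\beta=\begin{pmatrix}1&0\\0&c\\0&s'\end{pmatrix},\quad
\alpha=\begin{pmatrix}s&a&b\\0&0&1\end{pmatrix},
\]
and $\alpha\beta$ is block triangular with diagonal $s,s'$. The two descriptions therefore provide factorizations $1-e=\beta_1\alpha_1=\beta_2\alpha_2$ with $\alpha_i\beta_i=1-y_i$. Here $y_1$ is transient and $y_2$ is an enlargement of $\mathbb D$.

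Set $d:=\alpha_2\beta_1$ and $h:=\alpha_1\beta_2$. Then
\[
hd=\alpha_1(\beta_1\alpha_1)\beta_1=(1-y_1)^2,\qquad dh=\alpha_2(\beta_2\alpha_2)\beta_2=(1-y_2)^2.
\]
So $1-hd=2y_1-y_1^2$ is transient, and every infinite path for $1-dh=2y_2-y_2^2$ enters the finite set of vertices of $\mathbb D$. This proves (i).

The matrix $(1-y_1)^{-2}h$ is a locally finite left inverse of $d$. Also $h$ is onto, whence
\[
\coker d=\coker dh\cong D/(1-e_1)^2D .
\]
Since $e_1$ is invertible on this quotient, we may invert it in $D$ first. By \eqref{eq:coker} and Lemma~\ref{lem:split}(i), doing so turns $D$ into $\mathcal P$ and $e_1$ into the identity. Hence $\coker d\cong\mathcal P$.
\end{proof}

\section{From linear dynamics to Hopf bifurcations}\label{sec:geometry}

In this section we prove Theorem~\ref{thm:main}. We shall realize the linear model on a $3$-dimensional polyhedron $Z$ that converges to $K$ and absorbs the end obstruction. Outside $Z$ points can then be pushed along lines, as in a flow.

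Two results from geometric topology are needed. The first is a special case of the completion theorem of Gu and Guilbault \cite[Theorem~1.1]{GG}, which extends work of Siebenmann and O'Brien.

\begin{theorem}\label{thm:GG}
Let $W'$ be a connected PL manifold of dimension $\geq6$, with possibly noncompact boundary. Let $W'_1\supseteq W'_2\supseteq\cdots$ be a cofinal sequence of closed connected manifold neighbourhoods of infinity whose frontiers are connected, properly embedded and locally flat. Suppose that:
\begin{itemize}
\item[(i)] the inclusions $W'_{j+1}\subseteq W'_j$ induce isomorphisms on $\pi_1$;
\item[(ii)] each $W'_j$ has the homotopy type of a finite complex;
\item[(iii)] for each $j$ the spaces $(W'_j\cap\partial W')\cup W'_k$, $k>j$, are connected and their fundamental groups form a stable sequence.
\end{itemize}
Then $W'$ is homeomorphic to a compact manifold minus a closed subset of its boundary.
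\end{theorem}

The second is controlled unknotting in the trivial range, which goes back to Bing and Kister \cite{BK}; see \cite[\S4.1]{DV}. Combined with general position it reads as follows.

\begin{theorem}\label{thm:BK}
Let $Z$ be a closed $k$-dimensional subpolyhedron of a boundariless PL $n$-manifold, with $n\geq2k+2$. Let $H_s$ be a homotopy of the inclusion of $Z$ that is stationary outside a compact set and has tracks of diameter $<\epsilon$. Then $H_1$ can be approximated arbitrarily well by $g_1|_Z$, where $g_s$ is an ambient isotopy with tracks of diameter $<c(k)\epsilon$. It can be taken with compact support in any given neighbourhood of the closure of the nonconstant tracks of $H$.
\end{theorem}

Fix an end $\mathcal E$ of $K$ and put $\pi=\pi_1(\mathcal E)$. Let $W_0\supseteq W_1\supseteq\cdots$ be a cofinal sequence of small manifold neighbourhoods of $\mathcal E$ as in Section~\ref{sec:tame}. Going to infinity in $W_0$ means approaching $K$. Since $\ker\zeta$ is a subgroup invariant under duality, there is a projective module $\mathcal P$ with
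\begin{equation}\label{eq:P}
\zeta[\mathcal P]=0,\qquad(-1)^n[\mathcal P^*]=\sigma(\mathcal E),
\end{equation}
the dual being twisted by the orientation character. Take for $B$ a finite $2$-complex with fundamental group $\pi$, and let $d,h$ be given by Theorem~\ref{thm:linear}.

Discard finitely many orbits of basis elements, so that the remaining entries of $d$ and $h$ join very close positions. This does not affect property (i) of Theorem~\ref{thm:linear}. We may then regard $d$ and $h$ as integer matrices indexed by the sets $I_2,I_3$ of orbits, because the element of $\pi$ attached to an entry is determined by the short path in $B$ between its two positions.

Make $I_2\sqcup I_3$ into a locally finite graph by joining two vertices when $d$ or $h$ has a nonzero entry between them. Let $\Gamma$ be the $2$-complex whose simplices are the sets of at most three vertices at mutual distance $\le6$ in this graph. Attach a $2$-sphere $S_a$ to $\Gamma$ at each vertex $a\in I_2$. For each $b\in I_3$ attach a $3$-cell $D_b$ along $d(b)$, using only the spheres $S_a$ that occur in $d(b)$ and the edges $ba$. Call the result $Y$, and set
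\[
Z_0:=\Gamma\times[0,\infty),\qquad Z:=Y\cup_{\Gamma\times0}Z_0,\qquad Z_1:=Z_0\cup\bigcup_aS_a.
\]
With simplicial attaching maps, $Z$ is a locally finite polyhedron of dimension $\le3$.

Now we place $Z$ in $W_0$. Provided enough vertices were discarded, the positions extend to a map $\gamma:Y\to B$ under which the diameters of the cells tend to zero. Map $B$ into a small neighbourhood of $\mathcal E$, inducing the identity of $\pi$, and follow this with successive compressions (Theorem~\ref{thm:SGH}). The result is a proper map $\omega:B\times[0,\infty)\to\Int W_0$. As $\omega$ is uniformly continuous on compact sets, there is a proper function $\eta:Y\to[0,\infty)$ that grows so slowly that the images of the cells under $\omega(\gamma,\eta)$ have diameters in $M$ tending to zero. Extend this map to $Z$ by $(x,s)\mapsto\omega(\gamma(x),\eta(x)+s)$. The extension is proper. Approximate it closely by a closed PL embedding, and from now on regard $Z$ as a subset of $\Int W_0$. The diameters of the cells of $Y$ still tend to zero.

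Given $e:Z\to Z$ and an open cover $\mathcal U$ of $Z$, a \emph{backward $\mathcal U$-orbit} is an infinite sequence $z_0,z_1,\dots$ such that $e(z_{i+1})$ and $z_i$ always lie in a common member of $\mathcal U$.

\begin{lemma}\label{lem:map}
There is a proper map $e:Z\to Z$ such that:
\begin{itemize}
\item[(i)] $e$ is properly homotopic to the identity in $Z$, by a homotopy whose tracks have diameters in $M$ tending to zero at infinity;
\item[(ii)] for some open cover $\mathcal U$ and some compact $C\subseteq Z$, every backward $\mathcal U$-orbit meets $C$.
\end{itemize}
\end{lemma}

\begin{proof}
For a vertex $v$ and $k\le3$ let $Y(v,k)$ consist of the full subcomplex of $\Gamma$ on the vertices at graph distance $\le k$ from $v$, the spheres at distance $\le k$, and the $3$-cells at distance $<k$. It is simply connected, since its part in $\Gamma$ is the $2$-skeleton of a simplex. By the Hurewicz theorem, $\pi_2$ of its $2$-skeleton and $\pi_3$ relative to its $2$-skeleton can be computed with cellular chains.

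We construct $e_0:Z\to Z$, together with a homotopy to the identity relative to $Z_0$. On $S_a$ let $e_0$ represent $(1-dh)(a)$, using only edges of $Y(a,2)$ and the spheres that occur in this chain. It is homotopic to the inclusion by a based homotopy in $Y(a,2)$ that sweeps out the chain $h(a)$. Extend these homotopies over each $D_b$ within $Y(b,3)$. At the end $D_b$ represents the chain $(1-hd)(b)$. A further homotopy in $Y(b,3)$, relative to the boundary, pushes it off all the open $3$-cells that do not occur in this chain.

Next push $Z_0$ along the rays $x\times[0,\infty)$ by a positive amount that decreases fast enough for the tracks to have diameters tending to zero. Extend this homotopy over the spheres and then over the $3$-cells in the standard way. Its final map $\psi$ stretches a smaller concentric open disk, the \emph{core}, over each open cell, and sends the rest of the cell to the track of its boundary. Put $e:=e_0\psi$. Then (i) holds. Moreover, with arrows referring to the graphs of $1-hd$ and $1-dh$:
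\begin{itemize}
\item a point that $e$ sends to the open cell $D_{b'}$ lies in the core of some $D_b$ with $b\to b'$;
\item $e(Z_1)\subseteq Z_1$, and a point of $Z_1$ that $e$ sends to the open cell of $S_{a'}$ lies in the core of some $S_a$ with $a\to a'$;
\item $e(Z_0)\subseteq Z_0$, and there $e$ strictly increases the proper function $\eta(x)+s$.
\end{itemize}

We prove (ii) for $Z_0$, $Z_1$ and $Z$ in turn. In $Z_0$ a fine cover has no backward orbits at all: along one, $\eta(x)+s$ would decrease by amounts bounded below on compact sets.

Assume that (ii) holds for $Z_1$. Choose $\mathcal U$ so fine that any member meeting the core of a $3$-cell lies in that open cell. If a backward $\mathcal U$-orbit visits such a core, its subsequent terms trace an infinite backward path in the graph of $1-hd$. It then meets one of finitely many cells. If it visits no such core, the points $e(z_{i+1})$ lie in $Z_1$. They form a backward orbit for a prescribed cover of $Z_1$ if $\mathcal U$ is fine enough, and so they meet a fixed compact set. Since $e$ is proper, (ii) holds for $Z$. The passage from $Z_0$ to $Z_1$ is identical, using the graph of $1-dh$.
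\end{proof}

Put $Z^j:=Z\cap W_j$, with $\partial W_j$ in general position with respect to $Z$. As $Z$ has no compact components, each compact component of $Z^j$ meets $\partial W_j$, so there are finitely many. We remove their regular neighbourhoods from $W_j$. Because $Z$ has codimension $\geq5$, this alters neither $\pi_1(W_j)$ nor the connectedness of $\partial W_j$. After passing to a subsequence the $W_j$ are again nested.

Let $N$ be a second derived neighbourhood of $Z$ in a triangulation of $W_0$ that has $Z$ and the $W_j$ as subcomplexes and whose mesh tends to zero at infinity. It is the mapping cylinder of a proper map $\partial N\to Z$. We write $N\setminus Z=\partial N\times[1,2)$ and denote by $r:N\to Z$ the retraction. The diameters of the cylinder lines tend to zero at infinity.

\begin{lemma}\label{lem:complete}
The manifold $W':=W_0\setminus\Int N$ is homeomorphic to a compact manifold $\widehat W$ minus a closed subset of its boundary.
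\end{lemma}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:GG} for $W'_j:=W_j\setminus\Int N$, which is a deformation retract of $W_j\setminus Z$. The connectedness of $W_j'$ and of its frontier, and condition (i), follow from general position.

(ii) Use coefficients in $\Z\pi$. By Alexander duality $C_*(W_j,W_j\setminus Z)$ is equivalent to the complex $C_c^{n-*}(Z^j,Z^j\cap\partial W_j)$ of compactly supported cochains. This differs by a finite free complex from $C_c^{n-*}(Z)$. Since $Z_0=\Gamma\times[0,\infty)$ has no compactly supported cohomology, the latter is equivalent to $C_c^{n-*}(Z,Z_0)$. Up to the finitely many discarded generators, this is the conjugate transpose $d^*$ of $d$, mapping degree $n-2$ to degree $n-3$.

Let $l$ be a locally finite left inverse of $d$. The idempotent $1-dl$ is locally finite and its image $\mathcal P$ is finitely generated, so it is a finite matrix. Hence $d^*$ is split onto, with kernel $\mathcal P^*$. It follows that $C_*(W_j\setminus Z)$ is perfect. Its reduced Euler characteristic is $\sigma(\mathcal E)-(-1)^n[\mathcal P^*]$, which vanishes by \eqref{eq:P}.

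(iii) The space $(W_j'\cap\partial W')\cup W_k'$ is a deformation retract of $((N\cap W_j)\cup W_k)\setminus Z$. By general position it has the same $\pi_0$ and $\pi_1$ as $Z^j\cup W_k$, which is connected because $Z^j$ has no compact components.

Now $Z$ has a cofinal sequence of neighbourhoods of infinity of the form
\[
E_k=Y_k\cup\big((Y_k\cap\Gamma)\times[0,\infty)\big)\cup\big(\Gamma\times[s_k,\infty)\big)\subseteq Z^k,
\]
where $Y_k$ is a subcomplex containing all but finitely many cells of $Y$. The sequences $E_k$ and $Z^k$ interleave. So, as $k$ varies, the spaces $Z^j\cup W_k$ are pro-isomorphic to the pushouts $Z^j\cup_{E_k}W_k$. Spheres and $3$-cells do not affect fundamental groupoids, so that of $E_k$ is equivalent to that of $\Gamma$. Thus both $E_{k+1}\subseteq E_k$ and $W_{k+1}\subseteq W_k$ induce equivalences of fundamental groupoids. By van Kampen's theorem the maps between the pushouts induce isomorphisms on $\pi_1$.
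\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a homeomorphism $g$ of $M$ \emph{removable} if there is a continuous family of homeomorphisms $g^{(\lambda)}$, $\lambda\in[0,1]$, such that $g^{(0)}=g$ and each $g^{(\lambda)}$ with $\lambda>0$ is the identity near $K$. A composition of removable homeomorphisms is removable.

It suffices to find a removable $f$ that has $K$ as an attractor. Indeed, $f_\lambda:=f^{-1}\circ(f^{(\lambda)})^2$ then equals $f$ for $\lambda=0$ and agrees with $f^{-1}$ near $K$ for $\lambda>0$. We construct $f$ separately on each of the finitely many ends, as a composition $g\,c_2\,c_1$. All three factors, and the families that remove them, will be supported in $W_0$.
\smallskip

\emph{The map $c_1$.} Let $\Sigma:=\partial\widehat W\setminus\partial W_0$, a closed manifold that contains $\partial N$ as an open subset. Choose a collar $\Sigma\times[0,1]$ in $\widehat W$ with $\Sigma=\Sigma\times1$. Continuing its lines into $N$ identifies the open subset
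\[
\Omega:=\big(\Sigma\times(0,1)\big)\cup\big(\partial N\times[1,2)\big)\subseteq\Sigma\times[0,2]
\]
with an open subset of $W_0$. The set $W_0\setminus(\Omega\cup Z)$ is compact.

Take a $\frac12$-Lipschitz function $\delta\geq0$ on $\Sigma\times[0,2]$ that is positive exactly on $\Omega$. Make it so small that the segment from $(v,s)\in\Omega$ to $(v,s+\delta(v,s))$ has diameter in $M$ less than half the distance from $(v,s)$ to $M\setminus\Omega$. Then $c_1(v,s):=(v,s+\delta(v,s))$ extends by the identity to a homeomorphism of $M$. Replacing $\delta$ with $\max(\delta-\lambda,0)$ shows that it is removable.
\smallskip

\emph{The map $g$.} Let $N_1:=Z\cup(\partial N\times[\frac32,2))$, and let $e$, $\mathcal U$, $C$ and the homotopy $H$ be as in Lemma~\ref{lem:map}. Choose a proper function $\nu:W_0\to[0,\infty)$ that varies by less than $\frac12$ along each track of $H$. Choose also $\mu:Z\to[0,1]$ equal to $0$ where $\operatorname{dist}(\nu,10\Z)\le2$ and to $1$ where this distance is $\geq3$. Run $H$ first from time $0$ to time $\mu(z)$, and then from $\mu(z)$ to $1$. Each stage is a union of compactly supported homotopies that take place in pairwise disjoint shells of the form $\nu^{-1}(a,a+8)$.

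Since $n\geq8$, we can apply Theorem~\ref{thm:BK} inside $\Int N_1$, one shell at a time. We do so for the first stage, and then for the second stage slightly perturbed so that it starts at the embedding just obtained. The result is a homeomorphism $g$, supported in $\Int N_1$, with $g|_Z$ so close to $e$ that $rg(z)$ and $e(z)$ lie in a common member of $\mathcal U$ for all $z\in Z$.

Each stage of $g$ consists of disjointly and compactly supported isotopies whose tracks shrink as the supports approach $K$. It therefore extends by the identity over $K$. It is removable: at parameter $\lambda$, stop the $i$th isotopy at time $\max(0,1-i\lambda)$.
\smallskip

\emph{The map $c_2$.} By continuity, $Z$ has a neighbourhood $N'\subseteq N_1$ such that $rg(x)$ and $er(x)$ lie in a common member of $\mathcal U$ for all $x\in N'$. Given a continuous $\kappa:\partial N\to[\frac32,2)$, let $c_2$ preserve each line $v\times[1,2]$ of $N$, send $\frac32$ to $\kappa(v)$ and be linear on both halves. Extend it by the identity, and choose $\kappa$ so that $c_2(N_1)\subseteq N'$. Since the lines shrink at infinity, $c_2$ is a homeomorphism of $M$. Deforming $\kappa$ to $\frac32$ outside larger and larger compact sets shows that it is removable.
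\smallskip

\emph{$K$ is an attractor of $f=g\,c_2\,c_1$.} Let $U\subseteq\Omega\cup Z$ be a closed neighbourhood of $\mathcal E$ with $r(U\cap N)\cap C=\emptyset$. Suppose that $U$ contains a full backward orbit $x_0,x_1,\dots$, where $f(x_{i+1})=x_i$.

Assume first that all the $x_i$ lie in $N_1$. As $c_2c_1$ carries $N_1$ into $N'$ and preserves the fibres of $r$, the points $r(x_i)$ form a backward $\mathcal U$-orbit. It misses $C$, which is impossible.

Otherwise, since $f(N_1)\subseteq N_1$, the $x_i$ lie outside $N_1$ for all large $i$. There $g$ is the identity, so $x_i=(v,s_i)$ for a fixed $v$ and $s_{i+1}+\delta(v,s_{i+1})\le s_i$. This forces $s_i\to0$. But $U$ is closed and $(v,0)\notin U$, another contradiction.

The union of $K$ with the sets $U$ of all the ends is thus a compact neighbourhood of $K$ in which only the points of $K$ have a full backward orbit. An invariant compactum with such a neighbourhood is an attractor \cite[Lemma~4.2]{Sm}.
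\end{proof}

\section{Compacta with tame ends that cannot bifurcate}\label{sec:nil}

We finally show that the hypothesis on $\zeta$ is not an artifact of the proof. Let $F$ be a finite group, $R=\Z F$ and $\pi=F\times\langle x\rangle$ with $x$ of infinite order. The fundamental theorem of $K$-theory \cite[Chapter~XII]{Ba} gives
\[
K_0(\Z\pi)=K_0(R)\oplus K_{-1}(R)\oplus NK_0(R)\oplus NK_0(R).
\]
The first two summands form the image of the assembly map from finite subgroups. The other two come from $R[x]$ and $R[x^{-1}]$, and we call them the \emph{Nil components}.

\begin{theorem}\label{thm:nil}
Let $X$ be a connected finitely dominated complex with fundamental group $F\times\Z$. The following are equivalent:
\begin{itemize}
\item[(i)] Every finite dimensional continuum with the shape of $X$ can be embedded in some $\R^n$ so as to admit a Hopf bifurcation.
\item[(ii)] $\zeta(\sigma(X))=0$.
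\item[(iii)] Both Nil components of $\sigma(X)$ vanish.
\end{itemize}
If these fail, there is a finite dimensional continuum with the shape of $X$ no homeomorphic copy of which is an attractor of an embedding of a PL manifold.
\end{theorem}

Since $NK_0(\Z[\Z/4])\neq0$ \cite{We} and every class is a Wall obstruction \cite{Wa}, they do fail for some $X$ with fundamental group $\Z/4\times\Z$. Embedded as in Corollary~\ref{cor:shape}, the resulting continuum has a tame end but admits no Hopf bifurcation.

The proof uses the following instance of the principle that Nil classes cannot be made small over a circle.

\begin{lemma}\label{lem:small}
Let $V$ be a finitely generated free $R[y^{\pm1}]$-module with a homogeneous basis, graded so that $R$ has degree $0$ and $y$ has degree $m$. If an idempotent $E$ on $V$ changes degrees by at most $L\le m/2$, the Nil components of $[E]\in K_0(R[y^{\pm1}])$ vanish.
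\end{lemma}

\begin{proof}
Extend scalars to $R[z^{\pm1}]$ and put $G:=1-E+zE$. The homomorphism $[E]\mapsto[G]$ into $K_1$ is injective and respects the decompositions with respect to $y$. Let $V_a$ be the part of degree $\geq a$. As $G^{\pm1}$ change degrees by at most $L$, we have $V_L\subseteq GV_0\subseteq V_{-L}$. One Nil component of $[G]$ is the difference of the reduced classes of the nilpotent endomorphisms that $y$ induces on $V_{-L}/GV_0$ and $V_{-L}/V_0$ \cite[Chapter~XII]{Ba}. Both endomorphisms are zero because $yV_{-L}\subseteq V_L$. The other component is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Proposition~\ref{prop:finite} gives (iii)$\Rightarrow$(ii) and Corollary~\ref{cor:shape} gives (ii)$\Rightarrow$(i). Write $\sigma:=\sigma(X)=\sigma_0+\sigma_++\sigma_-$, where $\sigma_\pm$ are the Nil components, and suppose that (iii) fails. Inverting $x$ if necessary, we may assume $\sigma_+\neq0$. It remains to construct the continuum in the last assertion.
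\smallskip

\emph{A rigid continuum.} Let $K'$ be the product of a disk with a finite dimensional continuum that has the pointed shape of $X$ \cite{EG}. Pick a dense sequence of distinct points $a_1,a_2,\ldots\in K'$. Form $K$ by attaching at $a_i$ an endpoint of a star $T_i$ with $i+2$ arms, the diameters of the $T_i$ tending to zero. Collapsing the $T_i$ is a strong deformation retraction $\rho:K\to K'$.

The points of $K\setminus K'$ are those that have a one-dimensional neighbourhood, and the components $T_i\setminus a_i$ of this set are pairwise nonhomeomorphic. Hence every homeomorphism $f$ of $K$ preserves each $T_i$ and fixes each $a_i$. It follows that $f$ fixes $K'$ pointwise and $\rho f=\rho$.

Suppose that $K$ is an attractor of an embedding $f$ of a PL manifold. Take a base point in $K'$. Let $c:K\to X$ be a pointed shape equivalence that factors through $\rho$. Extend it to a compact connected polyhedral neighbourhood $P$, so small that $cf\simeq c$ on $P$ and its forward images. Passing to an iterate of $f$, assume $f(P)\subseteq P$. The inverse shape morphism provides $i:X\to P$ with $ci\simeq1$ and $fi\simeq i$. Also $ic$ is homotopic to the inclusion near $K$, so $f^k\simeq icf^k\simeq ic$ for large $k$. With coefficients in $\Z\pi$ we therefore have
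\begin{equation}\label{eq:splitting}
C_*(P)\simeq C_*(X)\oplus C',\qquad f_*\simeq1\oplus f',\qquad(f')^k\simeq0.
\end{equation}
In particular $1-tf'$ is a self-equivalence over $\Z\pi[t]$. Let $\nu\in K_1(\Z\pi[t])$ be its torsion.

Fix $m\geq1$ and put $y:=xt^m$ and $A:=R[y^{\pm1}]$. The Laurent series ring $A((t))$ contains $\Z[[t]][\pi]$. Let $\partial_m:K_1(A((t)))\to K_0(A)$ be the residue homomorphism (see \cite{PR}). It assigns to a matrix $G$ the class $[\mathcal L'/G\mathcal L]-[\mathcal L'/\mathcal L]$, where $\mathcal L$ is the standard $A[[t]]$-lattice and $\mathcal L'=t^{-N}\mathcal L$ with $N$ large. It vanishes on matrices that are invertible over $A[[t]]$, such as $1-t$. The torsion $\tau$ of a self-equivalence is invariant under homotopy and conjugation, so \eqref{eq:splitting} gives
\begin{equation}\label{eq:three}
\partial_m\tau(1-tf_*)=\partial_m\zeta(\sigma)+\partial_m\nu .
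\end{equation}
We examine the three terms in turn.
\smallskip

\emph{The left hand side is zero.} Composing $c$ with a map $X\to\mathbb S^1$ yields an $F$-invariant function $u$ on the $\pi$-cover of $P$ with $u(xz)=u(z)+1$. The displacement $u\tilde f-u$ descends to $P$. It vanishes on the connected set $K$, since $cf=c$ there. Replacing $u$ with $u\tilde f^k$ for large $k$ makes the displacement less than $1/(2m)$ in absolute value on all of $P$. For a fine triangulation, $f_*$ then changes the value of $u$ at barycentres by less than $1/m$.

For a simplex $s$ of the cover, give $t^js$ the weight $j-m\,u(s)$. Weights are preserved by $F$ and $y$, and strictly increased by $tf_*$. Multiply the basis elements by powers of $t$ so that their weights lie in $[0,1)$. The matrix of $tf_*$ then has entries in $A[t]$, and its constant term is strictly triangular. Hence $1-tf_*$ is invertible over $A[[t]]$ in each degree, and its residue vanishes.
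\smallskip

\emph{The term $\partial_m\zeta(\sigma)$ has a nonzero Nil component.} We have $\zeta(\sigma_0)=0$. Write $\sigma_+=[p(x)]-[p_0]$ and $\sigma_-=[p'(x^{-1})]-[p_0']$, where $p,p'$ are polynomial idempotents whose constant terms $p_0,p_0'$ are diagonal integer matrices. Since $x^{-1}=y^{-1}t^m$, the matrix $1-tp'$ is invertible over $A[[t]]$ and contributes nothing.

The matrix $G:=1-t\,p(yt^{-m})$ is invertible over $A[t^{\pm1},(1-t)^{-1}]$. Its residues at $t=0,1,\infty$ add up to zero, by the localization sequence of the projective line over $A$. At $t=1$ the residue is $[p(y)]$. At infinity $p(yt^{-m})$ is conjugate to $p_0$ over $A[[t^{-1}]]$, so the residue is $-[p_0]$. Hence $\partial_m\zeta(\sigma)=[p_0]-[p(y)]$. This is $-\sigma_+$ written in the variable $y$, for every $m$.
\smallskip

\emph{For large $m$ the term $\partial_m\nu$ has no Nil components.} Represent $\nu$ by a fixed invertible matrix $G$ over $\Z\pi[t]$. Give $x^it^j$ degree $j$, so that $y$ has degree $m$. Up to sign, $\partial_m\nu$ is the index of the compression $T$ of $G$ to the free $A[t]$-module on the standard basis. The compression $S$ of $G^{-1}$ inverts $T$ modulo finite matrices over $A$. The usual formula for the index writes it as $[E]-[E_0]$. Here $E_0$ is a coordinate projection, and $E$ is an idempotent that differs from it by a finite matrix and whose blocks are universal polynomials in $S$ and $T$. Now $S$ and $T$ change degrees by an amount bounded independently of $m$, and hence so does $E$. Restricting to a finitely generated summand, Lemma~\ref{lem:small} applies once $m$ is large.
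\smallskip

These three facts contradict \eqref{eq:three}, so $K$ is not an attractor.
\end{proof}

Our results do not decide the case of an individual compactum with $\zeta(\sigma(\mathcal E))\neq0$. Also, the proof of Theorem~\ref{thm:main} needs $n\geq8$ for general position and produces only homeomorphisms. We leave the following open.

\begin{question}
Are (i) and (ii) of Theorem~\ref{thm:nil} equivalent for every fundamental group? Does Theorem~\ref{thm:main} hold for $4\le n\le7$, or for smooth families of diffeomorphisms?
\end{question}

\end{document}
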